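\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\AB}{\mathrm{A}(\mathbb{B}_d)}
\newcommand{\Band}{\mathscr{B}}
\newcommand{\Nor}{\mathscr{N}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

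\title[Henkin functionals without decomposition]{Henkin functionals on $\rC^*$-algebras: a proof without decomposition of the dual space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clou\^atre and Timko characterized the Henkin functionals on a $\rC^*$-algebra in terms of absolute continuity, using a non-commutative Riesz decomposition of the dual space. We give a short proof that needs no decomposition. Each of the two spaces being compared is the closed linear span of an explicit set of functionals, so it suffices to compare generators. The tools are the Cauchy--Schwarz inequality and the Hahn--Banach theorem. The method also shows that the band property is equivalent to one of the two inclusions, without any analyticity assumption. It yields direct proofs for the ball algebra, for algebras of multipliers on the ball, and for the non-commutative disc algebra.
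\end{abstract}

\maketitle

\section{Introduction}

Let $\bB_d$ be the open unit ball of $\mathbb{C}^d$, and let $\sigma$ be normalized surface measure on the sphere $\bS_d$. A measure on $\bS_d$ is \emph{Henkin} when it tends to zero along each sequence in the ball algebra $\AB$ that is weak-$*$ null in $L^\infty(\bS_d,\sigma)$. By theorems of Henkin \cite{henkin} and Cole--Range \cite{CR}, these are exactly the measures that are absolutely continuous with respect to a representing measure for the origin; see \cite[Chapter 9]{rudin}. Multivariate operator theory calls for the same notion for algebras of multipliers \cite{CD,BHM}, where the classical description can fail \cite{hartz}. Clou\^atre and Timko \cite{CT} found a substitute that makes sense in any $\rC^*$-algebra. Our purpose is to give a simpler proof of it.

Here is their setting. Let $\fW$ be a von Neumann algebra, $\fT\subset\fW$ a unital $\rC^*$-subalgebra, and $\A\subset\fT$ a unital norm-closed subalgebra with annihilator $\A^\perp\subset\fT^*$. Denote by $\Band$ the space of $\phi\in\fT^*$ that are \emph{Henkin} on $\A$: this means that $\phi(a_i)\to0$ for each bounded net $(a_i)$ in $\A$ that is weak-$*$ null in $\fW$. Write $\phi^\dagger(t)=\ol{\phi(t^*)}$, and let $\Delta$ and $\Delta_*$ be the norm-closed convex hulls of
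\[
\{|\psi|:\psi\in\A^\perp,\ \|\psi\|=1\}
\quad\text{and}\quad
\{|\psi^\dagger|:\psi\in\A^\perp,\ \|\psi\|=1\}.
\]
Put $\AC(\Delta)=\{\phi\in\fT^*:\phi\ll\delta\text{ for some }\delta\in\Delta\}$, and likewise for $\Delta_*$. Absolute values and the relation $\ll$ are recalled in Section \ref{S:AC}.

The triple $\A\subset\fT\subset\fW$ is \emph{analytic} if every bounded net $(b_i)$ in $\A$ with $\alpha(b_i)\to0$ for all $\alpha\in\AC(\Delta)$ is weak-$*$ null in $\fW$. It is \emph{coanalytic} if the same conclusion follows from $\alpha(b_i^*)\to0$ for all $\alpha\in\AC(\Delta_*)$. A set $V\subset\fT^*$ is a \emph{left band} if $\phi\ll\psi\in V$ implies $\phi\in V$, and a \emph{right band} if $V^\dagger$ is a left band. The main results of \cite{CT}, Theorems 4.4 and 4.5 there, are as follows.

\begin{theoremx}\label{T:A}
The triple $\A\subset\fT\subset\fW$ is analytic if and only if $\Band\subset\AC(\Delta)$. It is coanalytic if and only if $\Band^\dagger\subset\AC(\Delta_*)$.
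\end{theoremx}

\begin{theoremx}\label{T:B}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item For an analytic triple, $\Band=\AC(\Delta)$ if and only if $\Band$ is a left band.
\item For a coanalytic triple, $\Band^\dagger=\AC(\Delta_*)$ if and only if $\Band$ is a right band.
\item For a triple that is analytic and coanalytic, $\Band=\Band^\dagger=\AC(\Delta)=\AC(\Delta_*)$ if and only if $\Band$ is a left and a right band.
\end{enumerate}
\end{theoremx}

If $\A=\fT$, then $\AC(\Delta)$ and $\AC(\Delta_*)$ are empty, the triple is neither analytic nor coanalytic, and both theorems are trivial. We assume from now on that $\A\neq\fT$.

The only earlier proof of Theorem \ref{T:A} that we know is the original one. It represents the annihilator of $\AC(\Delta)$ by a projection in $\fT^{**}$, identifies that projection as a supremum of supports, and splits every functional into absolutely continuous and singular parts \cite[Lemmas 3.1--3.4 and Theorem 3.5]{CT}. The singular part of a Henkin functional is then shown to vanish. This decomposition also underlies later work on the subject \cite{BC,foks}.

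We dispense with support projections, singular functionals and the decomposition. Let $\Nor\subset\fT^*$ consist of the restrictions of the weak-$*$ continuous functionals on $\fW$. In Sections \ref{S:AC} and \ref{S:Hen} we show that, for every triple,
\begin{equation}\label{Eq:two}
\Band=\ol{\Nor+\A^\perp}
\quad\text{and}\quad
\AC(\Delta)=\ol{\spn}\{\psi(\cdot\,t):\psi\in\A^\perp,\ t\in\fT\},
\end{equation}
with closures taken in norm. Each inclusion between the two spaces can thus be tested on generators. The inclusion $\Band\subset\AC(\Delta)$ amounts to $\Nor\subset\AC(\Delta)$, which is analyticity. The inclusion $\AC(\Delta)\subset\Band$ amounts to $\psi(\cdot\,t)\in\Band$ for all $\psi\in\A^\perp$ and $t\in\fT$, which is the left band property. The second equivalence needs no analyticity, so it refines Theorem \ref{T:B}. The conjugate statements follow on replacing $\A$ by its adjoint.

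These tests are easy to apply. In Section \ref{S:Ex}, which is not needed for Theorems \ref{T:A} and \ref{T:B}, we use them to reprove the remaining lettered theorem of \cite{CT}. The algebras are defined in that section.

\begin{theoremx}\label{T:C}
Let $d\geq1$. Each of the following triples is analytic and coanalytic:
\begin{enumerate}[{\rm (i)}]
\item $\AB\subset\rC(\bS_d)\subset L^\infty(\bS_d,\sigma)$;
\item $\A(\H)\subset\fT(\H)\subset B(\H)$, for a regular unitarily invariant space $\H$ on $\bB_d$;
\item $\fA_d\subset\fT_d\subset B(\fF^2_d)$, where $\fA_d$ is the non-commutative disc algebra.
\end{enumerate}
In {\rm (i)} and {\rm (ii)}, $\Band$ is a left and a right band, and $\Band=\AC(\Delta)$. In {\rm (iii)}, $\Band$ is a right band, and it fails to be a left band when $d>1$.
\end{theoremx}

Several ingredients have precedents, although we prove them all below. Lemma \ref{L:RN} is \cite[Theorem 2.7(i)]{CT}. The series and the minimality argument in Lemma \ref{L:AC} come from the proofs of \cite[Lemma 3.1 and Theorem 4.5]{CT}, and the second formula in \eqref{Eq:two} is dual to a description of null projections in \cite[Section 2]{BC}. Lemma \ref{L:HB} is an elementary form of Grothendieck's completeness theorem \cite{groth}, familiar from the study of weak operator topologies \cite[Chapter 1]{SZ}. The first formula in \eqref{Eq:two} is an approximate version of Valskii's decomposition \cite[Theorem 9.2.1]{rudin}; the exact version is obtained under a density hypothesis in \cite[Proposition 4.1]{CT}. What we add is the observation that these elementary facts already give the whole characterization, together with shorter arguments for the examples.

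\section{Preliminaries on absolute continuity}\label{S:AC}

\subsection{Polar decomposition}
We identify each element of $\fT^*$ with its weak-$*$ continuous extension to the von Neumann algebra $\fT^{**}$. Closures in $\fT^*$ always refer to the norm. The polar decomposition \cite[Theorem 1.14.4]{sakai} associates to $\psi\in\fT^*$ a positive functional $|\psi|$ of the same norm and a partial isometry $v\in\fT^{**}$ such that
\[
\psi=|\psi|(\cdot\,v)\quad\text{and}\quad|\psi|=\psi(\cdot\,v^*).
\]
If $\psi$ is positive, then $|\psi|=\psi$.

\subsection{Absolute continuity}
For $\psi\in\fT^*$, put
\[
N_\psi=\{\xi\in\fT^{**}:|\psi|(\xi\xi^*)=0\}.
\]
We write $\phi\ll\psi$ when $N_\psi\subset N_\phi$. This is the definition of \cite{CT}, with $\xi^*$ in place of $\xi$. The relation is transitive, and $\psi\ll|\psi|\ll\psi$.

\begin{lemma}\label{L:RN}
For $\psi\in\fT^*$, the set $\{\phi\in\fT^*:\phi\ll\psi\}$ is the closure of the subspace $\{\psi(\cdot\,t):t\in\fT\}$.
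\end{lemma}
\begin{proof}
We have
\[
N_\psi=\{\xi\in\fT^{**}:\psi(\xi\eta)=0\text{ for all }\eta\in\fT^{**}\}.
\]
Indeed, if $\xi\in N_\psi$, then $\psi(\xi\eta)=|\psi|(\xi\eta v)=0$ by the Cauchy--Schwarz inequality. For the converse, take $\eta=\xi^*v^*$.

Thus $N_\psi$ is a right ideal, and the same formula for $N_\phi$ shows that $\phi\ll\psi$ exactly when $\phi$ vanishes on $N_\psi$. Since $\fT$ is weak-$*$ dense in $\fT^{**}$, the formula also shows that $N_\psi$ is the annihilator of $\{\psi(\cdot\,t):t\in\fT\}$. The Hahn--Banach theorem finishes the proof.
\end{proof}

In particular, a closed subspace of $\fT^*$ is a left band if and only if it is invariant under all the maps
\[
R_t:\phi\mapsto\phi(\cdot\,t),\quad t\in\fT.
\]

\begin{lemma}\label{L:AC}
The set $\AC(\Delta)$ is the smallest closed subspace of $\fT^*$ that contains $\A^\perp$ and is a left band. Equivalently, it is the closed span of $\{R_t\psi:\psi\in\A^\perp,\ t\in\fT\}$.
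\end{lemma}
\begin{proof}
By transitivity, $\AC(\Delta)$ is a left band. It contains $\A^\perp$ because $\psi\ll|\psi|$. Given sequences $\phi_n\ll\delta_n$ with $\delta_n\in\Delta$, the state $\delta=\sum_{n\geq1}2^{-n}\delta_n$ belongs to $\Delta$, and $\phi_n\ll\delta$ for all $n$. By Lemma \ref{L:RN}, the closed span of the $\phi_n$ lies in $\AC(\Delta)$. Hence $\AC(\Delta)$ is a closed subspace.

Any closed subspace that contains $\A^\perp$ and is a left band contains $|\psi|$ for all $\psi\in\A^\perp$. It therefore contains $\Delta$, and so $\AC(\Delta)$. The last assertion follows from the observation preceding the lemma, since $R_sR_t=R_{st}$.
\end{proof}

\section{Henkin functionals}\label{S:Hen}

\subsection{An approximation lemma}
The next lemma uses only the normed space structure of $\fT$.

\begin{lemma}\label{L:HB}
Let $S\subset\fT^*$ be a subspace and let $\phi\in\fT^*$. The following are equivalent.
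\begin{enumerate}[{\rm (i)}]
\item We have $\phi(a_i)\to0$ for every bounded net $(a_i)$ in $\A$ such that $\alpha(a_i)\to0$ for all $\alpha\in S$.
\item We have $\phi\in\ol{S+\A^\perp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functionals satisfying (i) form a closed subspace containing $S$ and $\A^\perp$, so (ii) implies (i).

Assume (i) and let $\eps>0$. For a finite set $F\subset S$, put $\A_F=\A\cap\bigcap_{\alpha\in F}\ker\alpha$. There is an $F$ for which $\|\phi|_{\A_F}\|\leq\eps$. Otherwise we could choose contractions $a_F\in\A_F$ with $|\phi(a_F)|>\eps$, and the net $(a_F)$, directed by inclusion, would contradict (i). Extend $\phi|_{\A_F}$ to $\theta\in\fT^*$ with $\|\theta\|\leq\eps$. Since $\phi-\theta$ vanishes on $\A_F$, it agrees on $\A$ with a linear combination of the finitely many members of $F$. Thus $\phi-\theta\in S+\A^\perp$.
\end{proof}

For $S=\Nor$, condition (i) is the definition of $\Band$. Therefore
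\begin{equation}\label{Eq:B}
\Band=\ol{\Nor+\A^\perp},
\end{equation}
and both formulas in \eqref{Eq:two} are established.

\subsection{The characterization}
We treat the two inclusions in turn.

\begin{theorem}\label{T:anal}
The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The triple $\A\subset\fT\subset\fW$ is analytic.
\item $\Nor\subset\AC(\Delta)$.
\item $\Band\subset\AC(\Delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{L:AC}, $S=\AC(\Delta)$ is a closed subspace containing $\A^\perp$. Analyticity says that each member of $\Nor$ satisfies condition (i) of Lemma \ref{L:HB} for this $S$, that is, $\Nor\subset\ol{S+\A^\perp}=S$. By \eqref{Eq:B}, this is equivalent to $\Band\subset S$.
\end{proof}

\begin{theorem}\label{T:band}
Let $G$ be any set that generates $\fT$ as a Banach algebra. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\Band$ is a left band.
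\item $\AC(\Delta)\subset\Band$.
\item $\psi(\cdot\,g)\in\Band$ for all $\psi\in\A^\perp$ and $g\in G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{L:AC} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). For $g\in G$, the bounded operator $R_g$ maps $\Nor$ into $\Nor$ and $\A^\perp$ into $\Band$, so it preserves $\Band$ by \eqref{Eq:B}. The elements $t$ for which $R_t$ preserves $\Band$ form a closed subalgebra of $\fT$, which is therefore all of $\fT$. By Lemma \ref{L:RN}, $\Band$ is a left band.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:A} and \ref{T:B}]
Theorem \ref{T:anal} contains the first half of Theorem \ref{T:A}. Together with Theorem \ref{T:band}, it gives Theorem \ref{T:B}(i).

Now replace $\A$ by $\A^\dagger=\{a^*:a\in\A\}$. This replaces $\A^\perp$ by $(\A^\perp)^\dagger$, and so $\Delta$ by $\Delta_*$. As the involution of $\fW$ is weak-$*$ continuous, it also replaces $\Band$ by $\Band^\dagger$ and analyticity by coanalyticity. We obtain the second half of Theorem \ref{T:A}, and Theorem \ref{T:B}(ii).

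For Theorem \ref{T:B}(iii), suppose that $\Band$ is a left and a right band, so that $\Band=\AC(\Delta)$ and $\Band^\dagger=\AC(\Delta_*)$. Then $\Delta=\Delta^\dagger$ lies in the left band $\Band^\dagger$, whence $\Band=\AC(\Delta)\subset\Band^\dagger$. Taking adjoints gives equality. The converse follows from (i) and (ii).
\end{proof}

\section{Examples}\label{S:Ex}

This section proves Theorem \ref{T:C}. Applied to $\A^\dagger$, Theorem \ref{T:band} says that $\Band$ is a right band if and only if $\psi(g\,\cdot)\in\Band$ for all $\psi\in\A^\perp$ and all $g$ in a generating set. Both band tests are automatic for $g\in\A$, since multiplication by $g$ preserves $\A^\perp$. In each case the equality $\Band=\AC(\Delta)$ will follow from Theorem \ref{T:B}.

\subsection{The ball algebra}
We identify functionals on $\rC(\bS_d)$ with measures. The band property in the next statement is Henkin's theorem \cite[Theorem 9.3.1]{rudin}. We include the classical kernel estimate on which it rests.

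\begin{theorem}\label{T:ball}
The triple $\AB\subset\rC(\bS_d)\subset L^\infty(\bS_d,\sigma)$ is analytic and coanalytic, and $\Band$ is a left and a right band.
\end{theorem}
\begin{proof}
The measures $z_k\sigma$ annihilate $\AB$. By Lemma \ref{L:AC},
\[
h\sigma=\sum_{k=1}^d(h\ol{z_k})\,z_k\sigma\in\AC(\Delta),\quad h\in\rC(\bS_d).
\]
These measures are dense in $\Nor=L^1(\sigma)$, so the triple is analytic by Theorem \ref{T:anal}. The same argument applies to $\AB^\dagger$, using $\ol{z_k}\sigma$.

For the two band properties, it suffices to show that $\ol{z_k}\psi\in\Band$ whenever $\psi\in\AB^\perp$. Let $f\in\AB$ and $0<r<1$. Cauchy's formula \cite[3.2.4]{rudin} reads
\[
f(rz)=\int\frac{f(\zeta)}{(1-r\langle z,\zeta\rangle)^{d}}\,d\sigma(\zeta),\quad z\in\bS_d.
\]
The same integral with $\ol{\zeta_k}f(\zeta)$ in place of $f(\zeta)$ is holomorphic in $z$ near the closed ball, so $\psi$ annihilates it. Hence
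\[
\int\ol{z_k}f(rz)\,d\psi(z)=\iint\frac{\ol{z_k}-\ol{\zeta_k}}{(1-r\langle z,\zeta\rangle)^d}\,f(\zeta)\,d\sigma(\zeta)\,d\psi(z).
\]
On the sphere, $|z-\zeta|^2\leq2|1-\langle z,\zeta\rangle|\leq4|1-r\langle z,\zeta\rangle|$. The kernel is therefore at most $2^{d+1/2}|1-\langle z,\zeta\rangle|^{1/2-d}$ in modulus. The integral of this bound against $d\sigma(\zeta)$ is finite and independent of $z\in\bS_d$, by \cite[Proposition 1.4.10]{rudin} and Fatou's lemma. Letting $r\to1$ and using Fubini's theorem, we find $u\in L^1(\sigma)$, independent of $f$, such that $\int\ol{z_k}f\,d\psi=\int fu\,d\sigma$. Thus $\ol{z_k}\psi\in\Nor+\AB^\perp\subset\Band$.
\end{proof}

Continuous functions are dense in $L^1(|\psi|)$. It follows that $h\psi$ is a Henkin measure for $\AB$ whenever $\psi\in\AB^\perp$ and $h\in L^1(|\psi|)$.

\subsection{A criterion for analyticity}
For the other two examples, the following criterion takes the place of \cite[Propositions 4.2 and 4.3]{CT}.

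\begin{proposition}\label{P:diag}
Suppose that $\fT\subset B(\H)$ contains the compact operators and that $\dim\H\geq2$. If each member of $\A$ has constant diagonal with respect to a fixed orthonormal basis $(e_n)$, then $\A\subset\fT\subset B(\H)$ is analytic and coanalytic.
\end{proposition}
\begin{proof}
Fix an index $n$ and a vector $h$, and choose $m\neq n$. The functional $\psi(x)=\langle xe_n,e_n\rangle-\langle xe_m,e_m\rangle$ annihilates $\A$. For the operator $t=\langle\cdot,e_n\rangle h\in\fT$, we have $\psi(xt)=\langle xh,e_n\rangle$. Such functionals lie in $\AC(\Delta)$ by Lemma \ref{L:AC}, and they span a dense subspace of $\Nor$. Now apply Theorem \ref{T:anal}. The hypothesis holds for $\A^\dagger$ as well.
\end{proof}

\subsection{Algebras of multipliers on the ball}
A \emph{regular unitarily invariant space} is a Hilbert function space $\H$ on $\bB_d$ with kernel $\sum_nc_n\langle z,w\rangle^n$, where $c_0=1$, $c_n>0$ and $c_n/c_{n+1}\to1$. The monomials form an orthogonal basis of $\H$, and every polynomial $p$ defines a bounded multiplication operator $M_p$ \cite[Section 4]{GHX}. Let $\A(\H)$ be the norm closure of these operators and put $\fT(\H)=\rC^*(\A(\H))$. By \cite[Theorem 4.6]{GHX}, $\fT(\H)$ contains the ideal $\fK$ of compact operators, and there is a surjective $*$-homomorphism $q:\fT(\H)\to\rC(\bS_d)$ with kernel $\fK$ such that $q(M_p)=p$.

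For the band property, \cite{CT} invokes \cite[Lemma 3.3]{BHM}, which extends \cite[Theorem 5.4]{CD}. That lemma combines Henkin's theorem with the Glicksberg--K\"onig--Seever decomposition, Rainwater's lemma and Bishop's interpolation theorem. Henkin's theorem alone turns out to be enough.

\begin{theorem}
The triple $\A(\H)\subset\fT(\H)\subset B(\H)$ is analytic and coanalytic, and $\Band$ is a left and a right band.
\end{theorem}
\begin{proof}
In the basis of normalized monomials, $M_p$ has constant diagonal $p(0)$, so Proposition \ref{P:diag} applies.

Let $(a_i)$ be a bounded weak-$*$ null net in $\A(\H)$, and put $f_i=q(a_i)\in\AB$. For multi-indices $\alpha,\beta$, the functional $a\mapsto\int q(a)z^\alpha\ol{z}^\beta\,d\sigma$ on $\A(\H)$ is either zero or a multiple of $a\mapsto\langle a1,z^{\beta-\alpha}\rangle_\H$, as one checks on monomials. Since $(f_i)$ is bounded, it follows that $f_i\to0$ weak-$*$ in $L^\infty(\sigma)$.

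Let $\psi\in\A(\H)^\perp$. Its restriction to $\fK$ is given by a trace class operator, so $\psi=\omega+\mu\circ q$ for some $\omega\in\Nor$ and some measure $\mu$ on $\bS_d$. We claim that $f_i\to0$ weak-$*$ in $L^\infty(|\mu|)$. By compactness, it suffices to show that $g=0$ whenever a subnet converges weak-$*$ to $g$. Along such a subnet, for each polynomial $p$,
\[
\int pg\,d\mu=\lim_i\int pf_i\,d\mu=-\lim_i\omega(a_iM_p)=0.
\]
Thus $g\mu\in\AB^\perp$. The measure $\ol{g}\,|\mu|$ is the product of $g\mu$ with a bounded function, so it is Henkin for $\AB$ by the remark after Theorem \ref{T:ball}. Consequently
\[
\int|g|^2\,d|\mu|=\lim_i\int f_i\,\ol{g}\,d|\mu|=0,
\]
which proves the claim. For $s,t\in\fT(\H)$ we now have
\[
\psi(sa_it)=\omega(sa_it)+\int f_i\,q(st)\,d\mu\longrightarrow0.
\]
Hence $\psi(s\cdot t)\in\Band$, and both band tests are satisfied.
\end{proof}

\subsection{The non-commutative disc algebra}
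The full Fock space $\fF_d^2$ has an orthonormal basis $(e_w)$ indexed by the words in $1,\dots,d$. For a word $u$, let $L_u$ be the isometry $e_w\mapsto e_{uw}$. Popescu's algebra $\fA_d$ is the norm-closed span of the $L_u$, and $\fT_d=\rC^*(\fA_d)$. The operator $P=I-\sum_{j=1}^dL_jL_j^*$ is the projection onto $\mathbb{C}e_\varnothing$. Hence $\fT_d$ contains the matrix units $L_uPL_w^*$, and so all compact operators.

In \cite{CT}, the band assertions below are derived from the representation of annihilating functionals in \cite{CMT} and from Example 2 there. We verify them directly.

\begin{theorem}
The triple $\fA_d\subset\fT_d\subset B(\fF_d^2)$ is analytic and coanalytic. The space $\Band$ is a right band, and it is not a left band if $d>1$.
\end{theorem}
\begin{proof}
Each $L_u$ has constant diagonal, so Proposition \ref{P:diag} applies. If $u$ is a non-empty word, then $L_k^*L_u\in\fA_d$. For $\psi\in\fA_d^\perp$ this gives
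\[
\psi(L_k^*a)=\psi(L_k^*)\,\langle ae_\varnothing,e_\varnothing\rangle,\quad a\in\fA_d.
\]
Thus $\psi(L_k^*\,\cdot)\in\Band$ for $1\leq k\leq d$, and $\Band$ is a right band.

Let $d>1$, and let $\rho$ be a weak-$*$ cluster point of the vector states of $\fT_d$ at $n^{-1/2}\sum_{m=1}^nL_1^me_\varnothing$. Then $\rho(L_1)=1$, so
\[
0\leq\rho\big((I-L_1)(I-L_1)^*\big)=\rho(L_1L_1^*)-1\leq0.
\]
As $\sum_jL_jL_j^*\leq I$, we also get $\rho(L_jL_j^*)=0$ for $j\neq1$. By the Cauchy--Schwarz inequality, $\rho(L_1x)=\rho(x)$ and $\rho(L_jx)=0$ for all $x\in\fT_d$ and $j\neq1$. Hence $\rho(L_uL_2)=0$ for every word $u$, so $\psi=\rho(\cdot\,L_2)$ annihilates $\fA_d$. However, $\psi(\cdot\,L_2^*)=\rho$ does not belong to $\Band$, because $L_1^n\to0$ weak-$*$ while $\rho(L_1^n)=1$. By Theorem \ref{T:band}, $\Band$ is not a left band.
\end{proof}

\end{document}
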